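\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T_g}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
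\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\sA}{\mathsf A}
\newcommand{\sO}{\mathsf O}
\newcommand{\sP}{\mathsf P}
\newcommand{\sW}{\mathsf W}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\title[Topological rigidity of universal Higgs moduli]{Topological rigidity of the stratification of the universal moduli space of $G$-Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a connected complex reductive group. We consider the moduli space of polystable $G$-Higgs bundles over the Teichm\"uller space of a surface of genus at least two. Its decomposition by orbit types is a complex Whitney stratification, and we prove that the underlying topological space determines this stratification: the strata are the orbits of the homeomorphisms isotopic to the identity. In particular, every Whitney stratification refines it. The main step is a rigidity theorem, valid for all groups and all genera at least two: germs of these moduli spaces that are homeomorphic are biholomorphic. For $G=\SL_r(\C)$, two points are related by a homeomorphism of the moduli space exactly when their stable factors have the same ranks and multiplicities.
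\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

Let $G$ be a connected complex reductive group and $X$ a compact Riemann surface of genus $g\geq2$. A $G$-Higgs bundle on $X$ consists of a holomorphic principal $G$-bundle $E$ and a section $\varphi$ of $\ad E\otimes\omega_X$. These objects go back to Hitchin~\cite{Hit87}. Simpson constructed their moduli spaces in families and described the singularities on a fixed curve as quotients of quadratic cones by automorphism groups~\cite[Sections~9--10]{Sim94}.

Sorting points by their automorphism groups gives the orbit-type decomposition. Mayrand proved the Whitney conditions for this decomposition on finite-dimensional hyperk\"ahler quotients~\cite{May22}, and Fan proved them for Higgs vector bundles on a fixed curve~\cite{Fan22}. Cao then let the curve vary. His main theorem~\cite[Theorem~A]{Cao26b} says that, for $G=\SL_r(\C)$, orbit types define a complex Whitney stratification of the universal moduli space, with strata that are submersive over Teichm\"uller space.

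Along a Whitney stratum the local topological type is constant~\cite{Mat12}. The results above leave open the converse question, whether the topological type must change when one leaves a stratum. For hyperk\"ahler quotients in general it need not. If $\Gamma\subset\SL_2(\C)$ is the binary icosahedral group, then $\C^2\times\C^2/\Gamma$ has two orbit types, but it is a topological manifold by the double suspension theorem~\cite{Can79}.

Related questions have been studied mostly for algebraic or holomorphic maps. Prill classified quotient singularities by finite groups~\cite{Pri67}. Kuttler--Reichstein~\cite{KR08} and Schwarz~\cite{Sch13} gave conditions under which automorphisms of a categorical quotient preserve the Luna stratification. Herbig--Schwarz--Seaton recovered the group and the representation from a complex symplectic quotient, regarded as a variety, when the identity component is a torus and suitable codimension bounds hold~\cite{HSS23}. The algebraic singularities of surface group character varieties are analyzed in~\cite{HSS21,Shu24}. On the topological side, Gu\'erin--Lawton--Ramras detected non-manifold points of free group character varieties~\cite{GLR19}.

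We answer the converse question for every $G$, and we show that the topological type of a singularity even determines its analytic type. Let $p\colon\cM=\cM_g(G)\to\cT$ be the reduced moduli space of polystable $G$-Higgs bundles, of all topological types, over Teichm\"uller space. The orbit type of $x\in\cM$ is the conjugacy class of its automorphism group $\Aut(x)\subset G$. We denote by $\cP$ the partition into connected components of the orbit-type loci, and call its members strata. Section~\ref{sec:preliminaries} contains the precise definitions. For $\SL_r(\C)$, these are the space and the partition of~\cite{Cao26b}.

\subsection{Strata and local topology}

\begin{alphthm}\label{thm:strata}
Let $G$ be a connected complex reductive group and let $g\geq2$.
\begin{enumerate}
\item[(i)] The partition $\cP$ is a locally finite complex Whitney stratification of $\cM$, and $p$ restricts to a holomorphic submersion on each stratum.
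\item[(ii)] The stratum through $x$ is the connected component through $x$ of
\[
 \mathscr E(x)=\{x'\in\cM:\text{the germs $(\cM,x')$ and $(\cM,x)$ are homeomorphic}\}.
\]
It is also the orbit of $x$ under the homeomorphisms of $\cM$ that are isotopic to the identity.
\item[(iii)] A homeomorphism between open subsets of $\cM$ matches the connected components of their intersections with the strata. Every real or complex Whitney stratification of $\cM$ with connected strata refines $\cP$.
\end{enumerate}
\end{alphthm}

Part~(i) for $\SL_r(\C)$ is Cao's theorem. Parts~(ii) and~(iii) say that the stratification is optimal: no coarser partition into connected sets has even constant local topological type along its members.

\subsection{Rigidity of the singularities}

Let $K_x$ be a maximal compact subgroup of $\Aut(x)/Z(G)$, and let $V_x$ be the space of first-order deformations of $x$ on its own curve. The moduli space has a fiberwise Poisson bracket, and Proposition~\ref{prop:chart} gives a Poisson isomorphism of germs
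\begin{equation}\label{eq:intro-chart}
 (\cM,x)\cong(\cT,p(x))\times(V_x^{K_x},0)\times(R_x,0).
\end{equation}
The transverse cone $R_x$ is the complex symplectic reduction of $V_x/V_x^{K_x}$. Two germs are \emph{stably homeomorphic} if they become homeomorphic after multiplication by Euclidean spaces, possibly of different dimensions.

\begin{alphthm}\label{thm:rigidity}
Let $G,G'$ be connected complex reductive groups and let $g,g'\geq2$. For $x\in\cM_g(G)$ and $x'\in\cM_{g'}(G')$, the following are equivalent.
\begin{enumerate}
\item[(i)] The germs of the moduli spaces at $x$ and $x'$ are stably homeomorphic.
\item[(ii)] $(R_x,0)$ and $(R_{x'},0)$ are isomorphic pointed affine Poisson varieties.
\end{enumerate}
These conditions imply $K_x^0\cong K_{x'}^0$ and $\pi_0(K_x)\cong\pi_0(K_{x'})$. If $g\geq3$, or if $\Lie G$ has no ideal isomorphic to $\mathfrak{sl}_2$, they are also equivalent to
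\begin{enumerate}
\item[(iii)] There is an isomorphism $K_x\cong K_{x'}$ under which the representations $V_x$ and $V_{x'}$ agree up to trivial summands.
\end{enumerate}
In all cases, homeomorphic germs are biholomorphic. If $g=g'$, the biholomorphism can be chosen to be Poisson.
\end{alphthm}

The hypothesis preceding~(iii) cannot be dropped; see Remark~\ref{rem:exception}. Both theorems hold for a fixed curve as well (Remark~\ref{rem:fixed}).

For $\SL_r(\C)$ the classification is explicit and global. Write a polystable object as $\bigoplus_\alpha(E_\alpha,\varphi_\alpha)^{\oplus m_\alpha}$ with pairwise nonisomorphic stable factors. Its \emph{type} is the multiset of pairs $(\rank E_\alpha,m_\alpha)$.

\begin{alphthm}\label{thm:slr}
For $x,x'\in\cM=\cM_g(\SL_r(\C))$, the following are equivalent: the germs at $x$ and $x'$ are homeomorphic; $x$ and $x'$ have the same type; some homeomorphism of $\cM$ takes $x$ to $x'$.
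\end{alphthm}

The proof of Theorem~\ref{thm:rigidity} runs as follows. Apart from two explicit factors in genus two, the manifold locus near $x$ has the homotopy $4$-type of the classifying space $BK_x$. This recovers $K_x$ when its identity component is a torus. In general we move to a nearby point whose stabilizer is that of a Weyl chamber, and then approach the walls of the chamber. Each wall yields a $2$-sphere bundle, whose Euler class records the action on a simple root space. These data determine $K_x$, including its group of components. The dimensions of nearby strata then give dimensions of fixed subspaces. That is not enough to determine a general representation, and inequivalent representations can even be topologically conjugate~\cite{CS81}. We finish with a rationality property of automorphisms of Higgs bundles, deduced from Bonnaf\'e's classification of quasi-isolated elements~\cite{Bon05}.

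\subsection*{Organization of the paper}
Section~\ref{sec:preliminaries} introduces the linear models and the product charts. Section~\ref{sec:regular} identifies the manifold locus of a model and computes its low homotopy groups. Section~\ref{sec:reconstruction} recovers a group and a representation from the topology of their quotient. Theorem~\ref{thm:rigidity} is proved in Section~\ref{sec:rigidity}, and Theorems~\ref{thm:strata} and~\ref{thm:slr} in Section~\ref{sec:whitney}.

\section{Preliminaries}\label{sec:preliminaries}
We describe a class of linear symplectic quotients that is closed under passage to slices, and show that it contains the local models of $\cM$. Quotients carry their reduced structures unless we work explicitly with a stack.

\subsection{Linear quotients}\label{sec:linear}
A \emph{pair} $(K,U)$ is a compact Lie group $K$, possibly disconnected, with a faithful real orthogonal representation $U$. Put
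\[
 H=K^\C,\qquad W=U\oplus\fk,\qquad V=W_\C\oplus W_\C.
\]
The complex bilinear extension of an invariant inner product identifies $V$ with $T^*W_\C$. The moment map is $\mu(x,y)(\xi)=\langle\xi x,y\rangle$. We set
\[
 Q=\mu^{-1}(0),\qquad Y=Y(K,U)=Q\git H=V^K\times R(K,U),
\]
where $R(K,U)$ is the reduction of the invariant complement of $V^K$. A product of such quotients is again one, and adding a trivial line to $U$ multiplies $Y$ by $\C^2$.

Let $Z\subset Q$ be the cone of vectors of minimal length in their $H$-orbits. By the Kempf--Ness theorem, $Z/K\to Y$ is a homeomorphism and $H_z=K_z^\C$ for $z\in Z$. The cone $Z$ contains $V^K$. It also contains the real subspace $W=W\oplus0$, because $\langle\xi w,w\rangle=0$ for $\xi\in\fk$ and $w\in W$. In this way we regard $U$ and $\fk$ as subsets of $Z$.

We use the symplectic slice theorem~\cite{Los06}; see also~\cite[Theorems~1.3 and~1.4(iv)]{May22}. Let a reductive group $H$ act on a smooth affine symplectic variety with moment map $\mu$, and let $z\in\mu^{-1}(0)$ have closed orbit. Let $Q_z$ be the zero fiber of the quadratic moment map of the $H_z$-module $(\fh z)^\perp/\fh z$, where $\perp$ refers to the symplectic form. Then a saturated analytic neighborhood of $Hz$ in $\mu^{-1}(0)$ is equivariantly isomorphic to a saturated neighborhood of the zero section in $H\times_{H_z}Q_z$. The induced isomorphism of germs of quotients is Poisson.

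Symplectic modules that are isomorphic as modules are symplectically isomorphic. Indeed, two invariant forms are related by $\omega'(u,v)=\omega(Au,v)$ with $A$ equivariant and self-adjoint, and a square root of $A$ that is a polynomial in $A$ intertwines them. For a pair $(K,U)$ and $z\in Z$, the symplectic slice is obtained from $V$ by removing two copies of $\fh/\fh_z$. It is therefore $(U\oplus\fk_z)_\C^{\oplus2}$, and we get
\begin{equation}\label{eq:slice}
 (Y(K,U),[z])\cong(Y(K_z,U),0).
\end{equation}

We call $[z]$ \emph{regular} if $K_z=1$. The superscript $\reg$ denotes the regular points, or their preimage in $Z$ or $Q$. By~\eqref{eq:slice}, $Y^{\reg}$ is a manifold of real dimension $4\dim U$. It is dense, by repeated application of~\eqref{eq:slice} to small vectors of $U$. The map $Z^{\reg}\to Y^{\reg}$ is a principal $K$-bundle, and $Q^{\reg}=H\times_KZ^{\reg}$.

A \emph{standard neighborhood} of $[z]$ is the image under~\eqref{eq:slice} of a small truncated cone $\{[w]:|w|<\varepsilon\}$. Scaling shows that the inclusions between the regular parts of these neighborhoods are homotopy equivalences.

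\subsection{Higgs bundles and their automorphisms}\label{sec:higgs}
Write $\fg=\Lie G=\fz\oplus\bigoplus_i\fg_i$, with $\fz$ central and $\fg_i$ simple, so that $G/Z(G)=\prod_iG_i$. Fix a nondegenerate invariant symmetric form on $\fg$.

Given a smooth projective family of curves and a topological type, the semistable $G$-Higgs bundles form an open substack of finite type in the stack of all Higgs bundles. It has a good moduli space, quasi-projective over the base. See~\cite[Section~9]{Sim94} for vanishing rational Chern classes and~\cite[Theorem~1]{FHZ23} in general. The closed points of the stack are the polystable objects, and their automorphism groups are reductive. We apply this to the universal curve with a level structure, pull back to $\cT$, and take the disjoint union over topological types. The resulting reduced analytic space is $\cM_g(G)$. For $\SL_r(\C)$ it agrees with the gauge-theoretic space, by~\cite[Section~6]{Cao26a}.

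For $x=(X,E,\varphi)\in\cM$, let $\mathbb H^j$ be the hypercohomology of the complex $[\varphi,\cdot]\colon\ad E\to\ad E\otimes\omega_X$. Then $\Lie\Aut(x)=\mathbb H^0$ and $V_x=\mathbb H^1$.

\begin{lem}\label{lem:automorphisms}
Evaluation at a point of $E$ embeds $\Aut(x)$ in $G$, and the conjugacy class of the embedding does not depend on the point. Moreover:
\begin{enumerate}
\item[(a)] $\Lie\Aut(x)=\fz\oplus\bigoplus_i\fh_i$ with $\fh_i\subset\fg_i$.
\item[(b)] If $s\in\Aut(x)$ is semisimple with image $s_i\in G_i$, then every vector of $\fg_i$ fixed by the centralizer $Z_{G_i}(s_i)$ lies in $\fh_i$.
\item[(c)] $V_x\cong\fg^{\oplus(2g-2)}\oplus(\Lie\Aut(x))^{\oplus2}$ as an $\Aut(x)$-module.
\end{enumerate}
\end{lem}

\begin{proof}
An automorphism is an equivariant map $E\to G$. A semisimple automorphism has semisimple values. These lie in one conjugacy class, since the induced map from $X$ to the affine variety $G\git G$ is constant. The kernel of evaluation is therefore a normal unipotent subgroup of a reductive group, and so it is trivial. The evaluation maps form a connected family of homomorphisms from a reductive group, so they are conjugate.

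The complex splits along with $\fg$, which gives~(a). For~(b), let $E_i$ be the associated $G_i$-bundle. The locus in $E_i$ where $s$ takes the value $s_i$ is a reduction to $Z_{G_i}(s_i)$, and the $i$th component of $\varphi$ takes values in the adjoint bundle of this reduction. A vector fixed by $Z_{G_i}(s_i)$ thus defines a section of $\ad E_i$ commuting with $\varphi$.

For~(c), decompose $\ad E=\bigoplus_\pi\pi\otimes E_\pi$ over the irreducible representations of $\Aut(x)$. The rank of $E_\pi$ is the multiplicity of $\pi$ in $\fg$. Riemann--Roch gives $[\mathbb H^0]-[\mathbb H^1]+[\mathbb H^2]=(2-2g)[\fg]$ in the representation ring. Finally, $\mathbb H^2\cong(\mathbb H^0)^*\cong\mathbb H^0$ by Serre duality and reductivity.
\end{proof}

Choose a maximal compact subgroup of $\prod_iG_i$ containing $K_x$, with Lie algebra $\bigoplus_i\fu_i$, and put
\[
 U_x=\bigoplus_i\fu_i^{\oplus(g-1)},\qquad\fk_i=\fh_i\cap\fu_i.
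\]
Then $(K_x,U_x)$ is a pair, $\Lie K_x=\bigoplus_i\fk_i$, and
$V_x\cong\fz^{\oplus2g}\oplus(U_x\oplus\Lie K_x)_\C^{\oplus2}$. In particular, $R_x=R(K_x,U_x)$.

\subsection{Product charts}
Fix a topological type. Let $S$ be an affine open subset of the moduli space of curves with level structure, with \'etale coordinates $b_1,\ldots,b_d$. The bundles underlying semistable Higgs bundles lie in a quasi-compact open substack of the stack of $G$-bundles. We write this substack as $[P/\Gamma]$, with $P$ smooth over $S$ and $\Gamma$ a general linear group. By Serre duality, Higgs bundles over it form the relative cotangent stack. This is the quotient by $\Gamma$ of the zero scheme of the moment map on $T^*(P/S)$. Hamiltonian reduction gives the fiberwise Poisson bracket on the moduli space; see~\cite[Sections~1--2]{BD}.

Let $\Spec\cA$ be an affine open subset of the good moduli space, and let $\cN\subset T^*(P/S)$ be its preimage. Goodness means that $\cN$ is affine and $\cA=\cO(\cN)^\Gamma$.

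\begin{lem}\label{lem:semicontinuity}
If $x'\in\cM$ is sufficiently close to $x$, then $\Aut(x')$ is conjugate in $G$ to a subgroup of $\Aut(x)$.
\end{lem}

\begin{proof}
After an \'etale base change the family of curves has a section. The universal bundle restricted to this section is a principal $G$-bundle over $\cN$, whose total space is an affine $(\Gamma\times G)$-scheme. The stabilizers of its closed orbits project onto the embedded automorphism groups. Luna's slice theorem~\cite{Lun73} gives the assertion.
\end{proof}

A closed subgroup of a reductive or compact group that has the same dimension and number of components is the whole group. Near $x$, the orbit-type locus of $x$ is thus the set where these two numbers take the same values as for $\Aut(x)$. The same description holds with $\Aut(x)/Z(G)$ in place of $\Aut(x)$, and for orbit types in linear quotients. It also holds for the gauge orbit types of~\cite[proof of Proposition~3.4]{Cao26b}. Hence $\cP$ is the partition of that paper when $G=\SL_r(\C)$.

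The following charts are known for $\SL_r(\C)$ through Kuranishi theory~\cite{Cao26a,Cao26b}. We include a proof that applies to every $G$. It uses the absolute cotangent bundle of $P$, which is familiar from the theory of isomonodromy~\cite{BZF04}.

\begin{prop}\label{prop:chart}
There is a Poisson isomorphism of germs over $\cT$,
\[
 (\cM,x)\cong(\cT,p(x))\times\bigl(\fz^{\oplus2g}\times Y(K_x,U_x),0\bigr).
\]
On the fiber through $x$, it matches the connected components of the orbit-type loci.
\end{prop}

\begin{proof}
Let $\widetilde\cN\subset T^*P$ be the preimage of $\cN$. Translation by the covectors $db_j$ makes $\widetilde\cN\to\cN$ a $\Gamma$-equivariant $\C^d$-torsor. It is equivariantly trivial, because $\cN$ is affine and $\Gamma$ is reductive. Hence
\[
 \cO(\widetilde\cN)^\Gamma=\cA[\zeta_1,\ldots,\zeta_d].
\]
Since $\widetilde\cN$ is open in the zero scheme of the moment map on $T^*P$, this is a Poisson algebra containing $\cA$ as a Poisson subalgebra. The Hamiltonian flow of $b_i$ is translation by multiples of $db_i$. With a suitable choice of signs, therefore, $\{b_i,\cdot\}=\partial/\partial\zeta_i$.

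By the Jacobi identity, $\theta_j=\{\cdot,\zeta_j\}$ commutes with every $\partial/\partial\zeta_i$. Thus $\theta_j$ restricts to a Poisson derivation of $\cA$, with $\theta_j(b_i)=\delta_{ij}$. In characteristic zero it descends to the reduced space, where it has a local holomorphic flow $\Theta_j^t$. For $y$ in the fiber through $x$, consider
\[
 (t,y)\longmapsto\Theta_d^{t_d}\circ\cdots\circ\Theta_1^{t_1}(y).
\]
The coordinates $b_j$ recover $t$, and the reversed flows recover $y$. This map is therefore a Poisson isomorphism from the product of the base and the fiber onto a neighborhood of $x$.

It remains to describe the fiber, over $b\in S$ say. Let $n\in\cN_b\subset T^*P_b$ represent $x$. Its stabilizer $\Aut(x)$ is reductive. The slice theorem of Alper--Hall--Rydh~\cite[Section~4]{AHR20} provides an affine $\Aut(x)$-variety $F$ with a fixed point and an \'etale equivariant map $\Gamma\times_{\Aut(x)}F\to T^*P_b$ that takes this point to $n$. The source is a smooth affine Hamiltonian variety for the pulled-back structures. After shrinking $F$, its zero fiber maps into $\cN_b$, in which $\Gamma n$ is closed. By Luna's fundamental lemma~\cite{Lun73}, the map of zero fibers induces an isomorphism on the germs of the quotients and preserves stabilizers there. The symplectic slice at $n$ is the tangent space $V_x$ of the Higgs stack. The symplectic slice theorem and Lemma~\ref{lem:automorphisms}(c) now give the required model.

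These isomorphisms preserve the dimensions and the numbers of components of stabilizers. This proves the last assertion.
\end{proof}

\section{The regular locus}\label{sec:regular}
This section and the next concern only linear quotients. We show that $Y^{\reg}$ is determined by the topology of $Y$, and we compare it with $BK$.

\subsection{Manifold points}

\begin{prop}\label{prop:manifold}
For every pair $(K,U)$, a point of $Y(K,U)$ has a neighborhood that is a topological manifold if and only if it is regular.
\end{prop}

\begin{proof}
By~\eqref{eq:slice}, we must show that $0$ is not a manifold point when $K\neq1$. We use induction on $(\dim K,|\pi_0K|)$. If $1\neq K_z\neq K$ for some $z\in Z$, then the non-manifold points $[tz]$ tend to $0$, and we are done.

Otherwise $K$ acts freely on $Z\setminus V^K$. Let $W_1$ be the complement of $W^K$ in $W$, and put $n=\dim W_1\geq1$. Then $K$ acts freely on $W_1\setminus0$, and $Y$ is the product of $V^K$ with the cone over a closed manifold $\Lambda$. If $0$ were a manifold point, the local cohomology at $0$ would force $\Lambda$ to have the integral cohomology of a sphere.

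Suppose that $K$ is finite. Then $\Lambda=S^{4n-1}/K$, so $H^{2n}(BK;\Z)$ injects into $H^{2n}(\Lambda;\Z)$. The top Chern class of $W_1\otimes\C$ is nonzero, as one sees on a subgroup of prime order, where all its characters are nontrivial. Since $0<2n<4n-1$, the manifold $\Lambda$ is not a cohomology sphere.

Suppose that $\dim K>0$. A nonzero vector of $\fk$ has infinite stabilizer, so $\fk\subset W^K$ and $K^0$ is central. For $k\in K$, the abelian group $\langle k\rangle K^0$ embeds in $S^1$ through any of its characters on $W_1\otimes\C$. Hence $K=S^1$, with weights $\pm1$, and $n$ is even. In this case $\Lambda$ is the quotient by scalars of the manifold of orthonormal $2$-frames in $\C^n$. For $n=2$ it is $\R\mathbb P^3$. For $n>2$ the frame manifold is $2$-connected, so $H^2(\Lambda;\Z)=\Z$. In both cases $H^2(\Lambda;\Z)\neq0$ and $\dim\Lambda>2$.
\end{proof}

Consequently, a homeomorphism of germs $f\colon(Y,[z])\to(Y',[z'])$ preserves regular points. If $\Omega$ and $\Omega'$ are standard neighborhoods with $f(\Omega)\subset\Omega'$, then
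\begin{equation}\label{eq:equivalence}
 f\colon\Omega^{\reg}\longrightarrow\Omega'^{\,\reg}\quad\text{is a homotopy equivalence.}
\end{equation}
To see this, choose smaller standard neighborhoods with $f(\Omega_1)\subset\Omega_1'\subset f(\Omega)\subset\Omega'$. On regular parts, the composite of any two consecutive inclusions is an equivalence, so each inclusion is one.

\subsection{Connectivity}

\begin{defn}\label{defn:admissible}
A pair $(K,U)$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $U$ contains a copy of the adjoint representation $\fk$;
\item[(A2)] $\codim U^k\geq2$ for every $k\in K\setminus\{1\}$;
\item[(A3)] every nonzero $\xi\in\fh$ has rank at least $4$ on $U_\C$.
\end{enumerate}
\end{defn}

These conditions pass to closed subgroups of $K$, and hence to the slices~\eqref{eq:slice}. The estimates below follow the method of modularity bounds of Schwarz~\cite{Sch95}, which is applied to surface groups in~\cite{HSS21}.

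Let $\fl$ be the Lie algebra of a connected reductive group, and let $F$ be a module for this group that contains $\fl$. A \emph{flat} is an intersection of kernels of weights of $F$ in a fixed Cartan subalgebra. For $\xi\in\fl$, conjugate its semisimple part into the Cartan subalgebra and let $\ff(\xi)$ be the smallest flat containing it. Then $\rank(\xi|_F)\geq\codim F^{\ff(\xi)}$.

\begin{lem}\label{lem:incidence}
The set $\{(\xi,x)\in(\fl\setminus0)\times(F\oplus\fl):\xi x=0\}$ has dimension at most
\[
 \dim(F\oplus\fl)+\max_{\xi\neq0}\bigl(\dim\ff(\xi)-\rank(\xi|_F)\bigr).
\]
\end{lem}

\begin{proof}
For a flat $\ff$, let $\ff^\circ$ be the complement of the smaller flats in it. The roots are among the weights of $F$, so every element of $\ff^\circ$ has centralizer $\fl^\ff$. This centralizer has finitely many nilpotent orbits. Thus $\fl$ is a finite union of sets $\mathcal D$, each consisting of the conjugates of $\ff^\circ+e$ for one flat $\ff$ and one nilpotent $e\in\fl^\ff$. The numbers $\dim\fl^\xi$ and $\dim F^\xi$ are constant on $\mathcal D$, and $\dim\mathcal D\leq\dim\ff+\dim\fl-\dim\fl^\xi$. The fiber over $\xi$ has dimension $\dim F^\xi+\dim\fl^\xi$. Adding gives the bound.
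\end{proof}

\begin{prop}\label{prop:connectivity}
If $(K,U)$ is admissible, then $Z^{\reg}$ is $4$-connected.
\end{prop}

\begin{proof}
It suffices to treat the homotopy equivalent space $Q^{\reg}$. Write $\sW=W_\C$ and $D=2\dim\sW-\dim H$. At points with finite stabilizer, $\mu$ is a submersion and $Q$ is smooth of dimension $D$. Dimensions in this proof are complex.

\emph{Step 1: a highly connected open subset of $Q$.}
Apply Lemma~\ref{lem:incidence} to $\fl=\fh$ and $F=U_\C$. The weights of $F$ span the dual of the Cartan subalgebra and occur in opposite pairs. On a flat $\ff$ of dimension $d\geq1$, choose $d-1$ independent weights and a nonzero vector killed by them. By~(A3), at least four further weights, counted with multiplicity, do not vanish on this vector. Hence $\codim F^\ff\geq2(d-1)+4\geq d+3$. For $d=0$ we use~(A3) directly. The maximum in the lemma is therefore at most $-3$.

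It follows that, for $r\geq1$, the vectors $x\in\sW$ with $\dim H_x=r$ form a set of codimension at least $r+3$. The fiber of the first projection $Q\to\sW$ over such a vector has dimension $\dim\sW-\dim H+r$. Let $Q_1\subset Q$ be the open subset where $H_x$ is finite. Then
\begin{equation}\label{eq:first-bound}
 \dim(Q\setminus Q_1)\leq D-3.
\end{equation}
Moreover, $Q_1$ is a vector bundle over the complement in $\sW$ of a subvariety of codimension at least $4$. Thus $Q_1$ is $6$-connected.

\emph{Step 2: points that are not stable.}
Call a point stable if its orbit is closed and its stabilizer is finite. By the Hilbert--Mumford criterion, any other point is $H^0$-conjugate into $V_{\geq0}$. Here subscripts refer to the grading by some nonzero cocharacter $\lambda$ of a fixed maximal torus. The weights that are nonnegative on $\lambda$ define a pointed rational cone. Replacing $\lambda$ by a cocharacter on an extremal ray of this cone can only enlarge $V_{\geq0}$. So we need only consider finitely many $\lambda$, each with the property that the weights vanishing on $\lambda$ have common kernel $\C\lambda$.

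Put $u=\dim(U_\C)_{<0}$ and $h=\dim\fh_{<0}$. We have $u\geq2$ by~(A3) and $u\geq h$ by~(A1). Let $S_r\subset\sW_0$ be the set of vectors whose annihilator in $\fh_0$ has dimension $r$. For $\fl=\fh_0$ and $F=(U_\C)_0$, the choice of $\lambda$ gives $\codim F^\ff\geq\dim\ff-1$ for every flat. Lemma~\ref{lem:incidence} therefore yields $\codim S_r\geq r-1$.

Let $S_r'\subset S_r$ consist of the vectors that are also annihilated by a nonzero element of $\fh_{<0}$. By~(A1), $\sW$ has a summand $\fh\oplus\fh$. The set $S_r$ is invariant under translation by the plane $\C\lambda\oplus\C\lambda$ in this summand. Let $x_0\in\sW_0$ have components $\eta_1,\eta_2$ in the summand. If $x_0+(t_1\lambda,t_2\lambda)$ is annihilated by a nonzero element of $\fh_j$ with $j<0$, then $-jt_i$ is an eigenvalue of $\ad\eta_i$ for $i=1,2$. Annihilators of vectors in $\sW_0$ are graded, so $S'_r$ meets each translate of the plane in a finite set. Hence $\codim S'_r\geq r+1$.

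Now let $x\in\sW_{\geq0}$ have component $x_0$ in $\sW_0$. If $y\in\sW_{\geq0}$ and $\mu(x,y)=0$, then $y$ annihilates the image of
\[
 \fh_{\leq0}\longrightarrow\sW/\sW_{>0}=(\sW_{\geq0})^*,\qquad\xi\longmapsto\xi x.
\]
The component of lowest degree of an element of the kernel annihilates $x_0$. The kernel thus has dimension at most $r$ if $x_0\in S_r\setminus S_r'$, and at most $r+h$ if $x_0\in S_r'$. Consequently
\[
 \dim(Q\cap V_{\geq0})\leq2\dim\sW_{\geq0}-\dim\fh_{\leq0}+\max(1,h-1).
\]
The set $Q\cap V_{\geq0}$ is preserved by a parabolic subgroup of codimension $h$. Using $\dim\sW_{\geq0}=\dim\sW-u-h$ and $\dim\fh_{\leq0}=\dim H-h$, we obtain
\[
 \dim H^0\cdot(Q\cap V_{\geq0})\leq D-2u+\max(1,h-1)\leq D-3.
\]

\emph{Step 3: conclusion.}
Near a stable orbit $Hz$, the variety $Q$ is modeled on $H\times_{K_z}U_\C^{\oplus2}$ with $K_z$ finite. By~(A2), the points with nontrivial stabilizer have codimension at least $4$ there. Together with Step~2, this gives $\dim(Q\setminus Q^{\reg})\leq D-3$. By~\eqref{eq:first-bound}, the intersection $Q_1\cap Q^{\reg}$ is the complement of a subvariety of codimension at least $3$ in each of the manifolds $Q_1$ and $Q^{\reg}$. Both inclusions induce isomorphisms on $\pi_i$ for $i\leq4$.
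\end{proof}

\subsection{Local classifying maps}
For $z\in Z$, let $r_z$ be the nearest-point retraction from a tubular neighborhood of $Kz$ in $V$ onto $Kz$. If $\Omega$ is a small neighborhood of $[z]$, then $r_z^{-1}(z)\cap Z^{\reg}$ defines a principal $K_z$-bundle over $\Omega^{\reg}$. We denote its classifying map by
\[
 c_z\colon\Omega^{\reg}\longrightarrow BK_z.
\]

\begin{lem}\label{lem:classifying}
\textup{(a)} Under~\eqref{eq:slice}, the map $c_z$ is homotopic near $[z]$ to the map $c_0$ of $Y(K_z,U)$.

\textup{(b)} If $w\in Z$ is close to $z$ and $r_z(w)=z$, then $K_w\subset K_z$, and $c_z$ is homotopic near $[w]$ to the composite of $c_w$ with $BK_w\to BK_z$.
\end{lem}

\begin{proof}
Two $K$-maps from a neighborhood of an orbit in $Z$ to a $K$-manifold that agree on the orbit are equivariantly homotopic on a smaller neighborhood. One can use the short geodesics of an invariant metric. When the target is a homogeneous space of $K$ or $H$, homotopic maps define isomorphic reductions of the structure group of $Z^{\reg}$ or $Q^{\reg}$, respectively.

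For~(a), apply this to $r_z$, with values in $K/K_z\subset H/H_z$, and to the projection $H\times_{H_z}Q_z\to H/H_z$ of the slice theorem. Then use $BK_z\simeq BH_z$. For~(b), apply it to $r_z$ and $r_z\circ r_w$, which agree on $Kw$.
\end{proof}

\section{Reconstruction of stabilizers}\label{sec:reconstruction}
Throughout this section, $(K,U)$ and $(K',U')$ are admissible pairs and
\[
 f\colon(Y(K,U),0)\longrightarrow(Y(K',U'),0)
\]
is a homeomorphism of germs. We recover first the stabilizers whose identity components are tori, then the group $K$, and finally the representation. All points considered are close enough to $0$ for $f$ to be defined.

\subsection{Toral stabilizers}
For a compact Lie group $J$, let $\sP J$ be the fourth Postnikov section of $BJ$. By Proposition~\ref{prop:connectivity} and Lemma~\ref{lem:classifying}(a), the map $c_z$ exhibits $\sP K_z$ as the fourth Postnikov section of the regular part of a standard neighborhood of $[z]$. Suppose that $f[z]=[z']$. By~\eqref{eq:equivalence}, there is a unique homotopy class of equivalences
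\[
 \Phi_{z,z'}\colon\sP K_z\longrightarrow\sP K'_{z'}\qquad\text{with}\qquad\Phi_{z,z'}\circ c_z\simeq c_{z'}\circ f.
\]
Let $w\in Z$ be close to $z$, with $r_z(w)=z$. We can represent $f[w]$ by a point $w'$ close to $z'$ with $r_{z'}(w')=z'$. Lemma~\ref{lem:classifying}(b) and the universal property of Postnikov sections show that the square
\begin{equation}\label{eq:square}
\begin{array}{ccc}
 \sP K_w&\xrightarrow{\ \Phi_{w,w'}\ }&\sP K'_{w'}\\
 \big\downarrow&&\big\downarrow\\
 \sP K_z&\xrightarrow{\ \Phi_{z,z'}\ }&\sP K'_{z'}
\end{array}
\end{equation}
commutes up to homotopy.

Call $J$ \emph{toral} if $J^0$ is a torus. This is equivalent to the vanishing of $\pi_4(\sP J)=\pi_3(J)$, and it implies $\sP J\simeq BJ$. A theorem of Rezk~\cite[Theorem~1.2 and Remark~1.3]{Rez18} says that, for toral $J'$, homotopy classes of maps $BJ\to BJ'$ correspond bijectively to conjugacy classes of homomorphisms $J\to J'$. Thus, if $K_z$ is toral, then so is $K'_{z'}$, and $\Phi_{z,z'}$ is induced by an isomorphism
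\[
 \phi_{z,z'}\colon K_z\longrightarrow K'_{z'},
\]
unique up to conjugation. By~\eqref{eq:square}, its restriction to $K_w$ is conjugate in $K'_{z'}$ to $\phi_{w,w'}$. Replacing $z'$ by $k'z'$ composes $\phi_{z,z'}$ with conjugation by $k'$.

\begin{lem}\label{lem:dimensions}
If $K_z$ is toral and $\phi=\phi_{z,z'}$, then $\dim U^J=\dim U'^{\,\phi(J)}$ for every closed subgroup $J\subset K_z$.
\end{lem}

\begin{proof}
By symmetry it is enough to prove $\leq$. We do so for all pairs and all $f$, by induction on $(\dim K_z,|\pi_0K_z|)$. By Lemma~\ref{lem:classifying}(a), we may assume $z=z'=0$.

All stabilizers are now toral, so $f$ preserves their isomorphism classes. The points with stabilizer isomorphic to $K$ form $V^K$. Hence $f$ maps the germ of $V^K$ onto that of $V'^{K'}$, and these spaces have equal dimensions. Since $K\cong K'$, it follows that $\dim U^K=\dim U'^{K'}$. This proves the inequality if $U^J=U^K$.

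Otherwise choose a small $w\in U^J\setminus U^K$. Then $J\subset K_w\subsetneq K$, and $\phi|_{K_w}$ is conjugate to $\phi_{w,w'}$. The induction hypothesis at $w$ applies.
\end{proof}

\subsection{Roots and components}
The next lemma is the reason for working with $4$-types.

\begin{lem}\label{lem:euler}
Let $J\subset M$ be compact Lie groups such that $M/J$ is a $2$-sphere on which $J$ acts by rotations through a character $\chi\colon J\to S^1$. Let $(J',M',\chi')$ be another such triple. Suppose that an isomorphism $\phi\colon J\to J'$ and an equivalence $\sP M\to\sP M'$ are compatible, up to homotopy, with the maps $BJ\to\sP M$ and $BJ'\to\sP M'$. Then $\chi'\circ\phi=\chi^{\pm1}$.
\end{lem}

\begin{proof}
The homotopy fiber product $\mathcal S=BJ\times_{BM}BJ$ is the sphere bundle $EJ\times_J(M/J)$ over the first factor. Collapsing its diagonal section $\sigma$ gives the Thom space of the line bundle of $\chi$. In integral cohomology, the kernel of $\sigma^*$ is therefore a free $H^*(BJ)$-module on a Thom class of degree two. If $u$ is either generator of this kernel in degree two, there is a unique $e\in H^2(BJ)$ with $u^2=eu$, and $e=\pm c_1(\chi)$.

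The map $\mathcal S\to\mathcal S_4=BJ\times_{\sP M}BJ$ is $4$-connected, since the map on fibers over $BJ\times BJ$ is the third Postnikov section of $M$. In cohomology it is thus an isomorphism in degrees at most three and injective in degree four. So the same recipe recovers $\pm c_1(\chi)$ from $\mathcal S_4$, its first projection, and its diagonal. These depend only on the map $BJ\to\sP M$. Hence $c_1(\chi'\circ\phi)=\pm c_1(\chi)$. The lemma follows because $c_1\colon\Hom(J,S^1)\to H^2(BJ;\Z)$ is an isomorphism.
\end{proof}

Fix a maximal torus $T\subset K$ and a set $\Delta$ of simple roots. We regard coroots as elements of $\pi_1(T)\subset\ft$. Let $\rho$ be half the sum of the positive coroots, and let $L=K_\rho$. This is the group of elements preserving $T$ and $\Delta$, so
\[
 K=K^0L,\qquad K^0\cap L=T.
\]
For $\alpha\in\Delta$, the stabilizer $L_\alpha$ of $\alpha$ in $L$ acts on the root space $\fh_\alpha$ through a character $\chi_\alpha$ that extends $\alpha$. We use the same notation $\chi_{\alpha'}$ for the action on a root space of $K'$.

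\begin{prop}\label{prop:group}
There is an isomorphism $\psi\colon K\to K'$ such that $\dim U^J=\dim U'^{\,\psi(J)}$ for every closed subgroup $J\subset L$.
\end{prop}

\begin{proof}
The rank of $K$ is the largest rank of $\pi_1(K_z)$ for $z$ near $0$; it is attained at vectors of $\ft$ off the root hyperplanes. So $K$ and $K'$ have equal ranks. They have equally many components, by $\Phi_{0,0}$. Fix a maximal torus $T'\subset K'$, with normalizer $N'$.

\emph{Step 1: transport inside the chamber.}
Let $v\in\ft$ lie in the open chamber. Then $K_v$ is toral, with identity component $T$. We can represent $f[v]$ by a point $v'$ with $(K'_{v'})^0=T'$, unique up to $N'$. This gives an embedding $\phi_v=\phi_{v,v'}\colon K_v\to N'$, well defined up to conjugation in $N'$.

For any $v\in\ft$, the subspace $\ft$ is orthogonal to $[\fk,v]$, so $r_v(w)=v$ for all nearby $w\in\ft$. For $v$ in the open chamber, \eqref{eq:square} then shows that $\phi_w$ is $N'$-conjugate to $\phi_v|_{K_w}$.

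Fix a small $\varepsilon>0$ and put $\phi=\phi_{\varepsilon\rho}\colon L\to N'$. For $\alpha\in\Delta$, consider
\[
 v_t=\varepsilon\bigl(\rho-\tfrac t2\alpha^\vee\bigr),\qquad0\leq t\leq1.
\]
We have $\alpha(v_t)=\varepsilon(1-t)$, and $\beta(v_t)\geq\varepsilon$ for the other simple roots $\beta$. Thus $K_{v_t}=L_\alpha$ for $0<t<1$. The conjugacy class of $\phi_{v_t}|_{L_\alpha}$ is locally constant on $[0,1)$, so it equals that of $\phi|_{L_\alpha}$.

\emph{Step 2: the wall.}
We claim that there is a root $\alpha'$ of $K'$ such that
\begin{equation}\label{eq:root}
 \phi(\alpha^\vee)=\alpha'^\vee,\qquad\chi_{\alpha'}\circ\phi=\chi_\alpha\quad\text{on }L_\alpha.
\end{equation}
The claim is invariant under conjugation in $N'$. By Step~1, we may prove it for $\phi_w$, where $w=v_t$ and $t$ is close to $1$.

Let $M=K_{v_1}$. Its roots are $\pm\alpha$, and $M/L_\alpha$ is the sphere through $\alpha^\vee$ in $[\fm,\fm]\cong\mathfrak{su}_2$. The group $L_\alpha$ rotates this sphere through $\chi_\alpha$. Choose $v_1'$ and $w'$ as in~\eqref{eq:square}, and put $M'=K'_{v_1'}$ and $J'=K'_{w'}$. After translating both points by one element of $K'$, we have $J'^0=T'$.

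In degrees at most three, the homotopy fibers of the vertical maps in~\eqref{eq:square} have the homotopy groups of $M/L_\alpha$ and $M'/J'$. So $M'/J'$ is connected and simply connected, with $\pi_2=\Z$. It follows that $M'/J'=M'^0/T'$ and that $M'^0$ has a single pair of roots $\pm\alpha'$. The kernel of $\pi_1(T)\to\pi_1(M)$ is $\Z\alpha^\vee$, and likewise for $M'$. After choosing the sign of $\alpha'$, we get $\phi_w(\alpha^\vee)=\alpha'^\vee$.

In particular, $J'=\phi_w(L_\alpha)$ fixes $\alpha'^\vee$, so it rotates the sphere $M'/J'$ through $\chi_{\alpha'}$. Lemma~\ref{lem:euler} gives $\chi_{\alpha'}\circ\phi_w=\chi_\alpha^{\pm1}$. Evaluating on $\alpha^\vee$ shows that the sign is positive. This proves~\eqref{eq:root}.

\emph{Step 3: extension to $K$.}
By~\eqref{eq:root}, the isomorphism $\phi\colon T\to T'$ takes each simple root and its coroot to a root and its coroot. It therefore carries the Weyl group of $K^0$ into that of $K'^0$, and does the same for every root and its coroot. The same argument for $f^{-1}$ shows that the two groups have equally many roots. Hence $\phi|_T$ is an isomorphism of root data, and the roots $\alpha'$ form a base.

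Let $\Sigma_\alpha$ be the circle of vectors $e\in\fh_\alpha$ for which $e$, $[e,e^*]$ and $e^*$ form an $\mathfrak{sl}_2$-triple. Here $-e^*$ is the conjugate of $e$ with respect to $\fk$. The group $S^1\times L$ acts on $\coprod_{\alpha\in\Delta}\Sigma_\alpha$, and through $\phi$ on $\coprod_{\alpha\in\Delta}\Sigma_{\alpha'}$. For one $\alpha$ in each $L$-orbit, choose an $S^1$-equivariant bijection $\Sigma_\alpha\to\Sigma_{\alpha'}$. By~\eqref{eq:root} it is $L_\alpha$-equivariant. These choices thus extend to an $(S^1\times L)$-equivariant bijection of the unions.

By the isomorphism theorem for compact connected groups, there is a unique isomorphism $\psi_0\colon K^0\to K'^0$ that extends $\phi|_T$ and induces this bijection. Uniqueness gives $\psi_0(lkl^{-1})=\phi(l)\psi_0(k)\phi(l)^{-1}$ for $l\in L$. Hence
\[
 \psi(kl)=\psi_0(k)\phi(l)\qquad(k\in K^0,\ l\in L)
\]
defines a homomorphism $K\to K'$. If $\phi(l)\in K'^0$, then $\phi(l)\in T'$, because it preserves $T'$ and a base. In that case $l\in T$. So $\psi$ is injective on groups of components, which have the same order. It is therefore an isomorphism. The equality of dimensions is Lemma~\ref{lem:dimensions} at $\varepsilon\rho$.
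\end{proof}

\subsection{The representation}
For $k\in K$, let $C_k$ be the closure of the cyclic group generated by $k$. Call $k$ \emph{generic} if $\Lie C_k=\fk^k$.

Generic elements are dense. Indeed, let $S$ be a maximal torus of the centralizer of any $k\in K$. It contains the central torus $C_k^0$, and hence a power of $k$. For a dense set of $s\in S$ we then have $C_{ks}=\langle k\rangle S$, so that $\fk^{ks}=(\fk^k)^S=\Lie S$.

\begin{defn}
A pair $(K,U)$ is \emph{rational} if, for every generic $k\in K$, the characteristic polynomial of $k$ on $U^{C_k^0}$ has rational coefficients.
\end{defn}

\begin{thm}\label{thm:linear}
Let $(K,U)$ and $(K',U')$ be admissible rational pairs. If the germs of $Y(K,U)$ and $Y(K',U')$ at $0$ are homeomorphic, then there is an isomorphism $\psi\colon K\to K'$ with $U\cong\psi^*U'$.
\end{thm}

\begin{proof}
Identify $K$ and $K'$ by Proposition~\ref{prop:group}. It suffices to show that a generic $k$ has the same trace on $U$ and $U'$. Every element of $K$ fixes a regular element of $\fk$~\cite{BM55}, so it is conjugate into $L$. Thus $\dim U^J=\dim U'^J$ for all closed subgroups $J$ of $C=C_k$.

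Let $n(J)$ be the total multiplicity in $U_\C$ of the characters of $C$ with kernel $J$, and define $n'(J)$ in the same way. Both functions have finite support, and $\dim U^J=\sum_{J_1\supset J}n(J_1)$. Considering a maximal $J$ at which they differ shows that $n=n'$.

It remains to see that, in each representation, characters with the same kernel $J$ have the same multiplicity. If $C/J$ is a circle, there are just two such characters. They are complex conjugate, and the representations are real. If $C/J$ is cyclic of order $m$, the characters correspond to the primitive $m$th roots of unity. Their multiplicities are those of the corresponding eigenvalues of $k$ on the subspace fixed by $C^0$, and these are equal by rationality. Hence $U$ and $U'$ are isomorphic representations of $C$.
\end{proof}

\section{Rigidity of the singularities}\label{sec:rigidity}
We return to Higgs bundles. The pair $(K_x,U_x)$ can violate~(A3) in genus two. We split off the responsible factors, check that what remains is admissible and rational, and show that the splitting is visible in the topology.

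\subsection{Exceptional factors}
In the notation of Section~\ref{sec:higgs}, call an index $i$ \emph{exceptional} if $g=2$, $\fu_i\cong\mathfrak{so}_3$ and $\fk_i\neq0$. Call the other indices \emph{ordinary}. For exceptional $i$, the connected normal subgroup $K_i\subset K_x$ with Lie algebra $\fk_i$ is $\SO(2)$ or $\SO(3)$. Let $a$ and $b$ be the numbers of indices of these two kinds. Define
\[
 \widehat K=K_x\Big/\prod_{i\text{ exceptional}}K_i,\qquad
 \widehat U=\bigoplus_{i\text{ ordinary}}\fu_i^{\oplus(g-1)}\ \oplus\bigoplus_{\substack{i\text{ exceptional}\\ K_i=\SO(2)}}\fk_i^{\oplus2}.
\]
We also put
\[
 \sA=\C^2/\{\pm1\}=Y(\{\pm1\},\R),\qquad\sO=Y(\SO(3),\R^3).
\]

\begin{lem}\label{lem:splitting}
The pair $(\widehat K,\widehat U)$ is admissible, and there is a Poisson isomorphism
\[
 R_x\cong\sA^a\times\sO^b\times R(\widehat K,\widehat U).
\]
Moreover, $\sO\cong\{\xi\in\mathfrak{sp}_4(\C):\xi^2=0\}$.
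\end{lem}

\begin{proof}
Suppose that $k\in K_x$ acts trivially on $\widehat U$. Its ordinary components are trivial. Its component for an exceptional index with $K_i=\SO(2)$ is a rotation fixing $\fk_i$, so it lies in $K_i$. Thus $\widehat K$ acts faithfully. It acts with determinant one, so fixed subspaces have even codimension, and~(A2) follows. Condition~(A1) is clear. A nonzero adjoint orbit in a complex simple Lie algebra has dimension at least $2$, and at least $4$ unless the algebra is $\mathfrak{sl}_2$. This gives~(A3).

For exceptional $i$, let $W_i$ be the plane $\fk_i^\perp\subset\fu_i$ if $K_i=\SO(2)$, and let $W_i=\fu_i\oplus\fk_i$ if $K_i=\SO(3)$. Then
\[
 U_x\oplus\Lie K_x=\bigoplus_{i\text{ exceptional}}W_i\ \oplus\ (\widehat U\oplus\Lie\widehat K).
\]
An exceptional $\fk_i$ acts only on $W_i$, and the ordinary ones act only on the last summand. The zero fiber of the moment map is accordingly a product $\prod_iQ_i\times\widehat Q$.

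For $\SO(2)$, the variety $Q_i$ consists of pairs of vectors in $\C^2$ with zero determinant. For $\SO(3)$, it consists of maps $\C^3\to\C^4$ whose image is isotropic for a symplectic form, so all $3\times3$ minors vanish. By the first fundamental theorem of invariant theory, the invariants of $K_i$ on $Q_i$ are generated by inner products in both cases. They identify the quotient with the quadric cone $\sA$ in the first case, and with the square-zero locus in $\mathfrak{sp}_4(\C)$ in the second; compare~\cite{LS06}. Inner products are invariant under the full orthogonal group, so $\widehat K$ acts trivially on these quotients. Reduction in stages gives $Y(K_x,U_x)\cong\sA^a\times\sO^b\times Y(\widehat K,\widehat U)$. The fixed vectors all lie in the last factor.
\end{proof}

\begin{lem}\label{lem:cancellation}
Let $Y$ and $Y'$ be the quotients of admissible pairs. If the germs at $0$ of $\sA^a\times\sO^b\times Y$ and $\sA^{a'}\times\sO^{b'}\times Y'$ are homeomorphic, then $a=a'$, $b=b'$, and the germs $(Y,0)$ and $(Y',0)$ are homeomorphic.
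\end{lem}

\begin{proof}
For a point $y$ of such a product $\mathcal Y$, let $\beta_j(\mathcal Y,y)$, $j=2,3$, be the rank of $\pi_j$ of the regular part of a standard neighborhood. By~\eqref{eq:equivalence}, these numbers are topological invariants of the germ. They are additive under products. For an admissible quotient, $\beta_3$ is the rank of $\pi_2(K_z)$, which is zero.

At the vertex of $\sA$, the regular part is homotopy equivalent to $\R\mathbb P^3$, so $(\beta_2,\beta_3)=(0,1)$. The singular locus of $\sO$ consists of the matrices of rank at most one. It is $\sO_1=\C^4/\{\pm1\}$, the quotient of the admissible pair $(\{\pm1\},\R^2)$, and its own invariants $\beta_2,\beta_3$ vanish everywhere. Along $\sO_1\setminus0$ the stabilizer is $\SO(2)$ and $\sO$ is locally $\sA\times\C^4$, so $\sO$ has invariants $(0,1)$ there. Finally, $\sO^{\reg}$ is the nilpotent orbit with partition $(2,2)$. It is homotopy equivalent to $\mathrm{Sp}(2)/\mathrm O(2)$, where $\mathrm{Sp}(2)$ is the compact form. The invariants at the vertex of $\sO$ are thus $(1,1)$.

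For $\mathcal Y=\sA^a\times\sO^b\times Y$, we get $\beta_3(\mathcal Y,0)=a+b$. The locus where $\beta_3$ takes this value is $\mathcal Y_1=\{0\}\times\sO_1^b\times Y$. For $y\in\mathcal Y_1$, the difference $\beta_2(\mathcal Y,y)-\beta_2(\mathcal Y_1,y)$ counts the vanishing $\sO$-coordinates of $y$. Its value at $0$ is $b$, and it takes this value exactly on $\{0\}\times\{0\}\times Y$. A homeomorphism preserves all these numbers and subsets.
\end{proof}

\subsection{Rationality}
A semisimple element of a connected reductive group is \emph{quasi-isolated} if its centralizer lies in no proper Levi subgroup. Its image in each simple factor of the adjoint group is then quasi-isolated~\cite[Section~2]{Bon05}. We need the following part of the classification for adjoint simple groups in~\cite[Section~5]{Bon05}.
\begin{itemize}
\item In $\PGL_n$, a quasi-isolated element is represented by a matrix whose eigenvalues are the $d$th roots of unity, each with multiplicity $n/d$, for some divisor $d$ of $n$.
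\item In the other types, a quasi-isolated element has order $1$, $2$, $3$, $4$ or $6$, except for one conjugacy class of order $5$ in type $E_8$.
\end{itemize}
It follows that a quasi-isolated element has a rational characteristic polynomial on the Lie algebra. In $\PGL_n$, and for the class of order $5$, the element is conjugate to every generator of the cyclic group it generates. For the remaining orders it is enough that inverse eigenvalues have equal multiplicities.

\begin{lem}\label{lem:rational}
The pair $(\widehat K,\widehat U)$ is rational.
\end{lem}

\begin{proof}
Let $k\in\widehat K$ be generic. On the lines $\fk_i$ its eigenvalues are $\pm1$. Let $i$ be ordinary, let $k_i$ be the image of $k$ in $G_i$, and let $S$ be the image of $C_k^0$. Since $\Lie\widehat K$ is the direct sum of the ordinary $\fk_i$, genericity gives $\fh_i^{k_i}=(\Lie S)_\C$.

The centralizer $M=Z_{G_i}(S)$ is connected and reductive. It contains $k_i$, and its Lie algebra $\fm$ is the subspace of $\fg_i$ fixed by $C_k^0$. Also $Z_M(k_i)=Z_{G_i}(k_i)$. By Lemma~\ref{lem:automorphisms}(b), a vector fixed by this group lies in $\fh_i^{k_i}=(\Lie S)_\C$, so it is central in $\fm$. A proper Levi subgroup of $M$ fixes a noncentral vector of $\fm$. Hence $k_i$ is quasi-isolated in $M$, and its characteristic polynomial on $\fm$ is rational.
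\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Proposition~\ref{prop:chart} gives~\eqref{eq:intro-chart}, so (ii) implies~(i). By Section~\ref{sec:linear}, (iii) implies~(ii).

Assume~(i). By Lemma~\ref{lem:splitting}, there is a homeomorphism between the germs at $0$ of
\[
 \R^m\times\sA^a\times\sO^b\times Y(\widehat K,\widehat U)\quad\text{and}\quad
 \R^{m'}\times\sA^{a'}\times\sO^{b'}\times Y(\widehat K',\widehat U')
\]
for some $m,m'$. Comparing dimensions gives $m\equiv m'\pmod4$. After multiplying both sides by the same Euclidean space, we may assume that $4$ divides $m$ and $m'$. We then absorb the Euclidean factors by adding trivial summands to $\widehat U$ and $\widehat U'$. This preserves admissibility and rationality.

Lemma~\ref{lem:cancellation}, Lemma~\ref{lem:rational} and Theorem~\ref{thm:linear} now give $a=a'$, $b=b'$, and an isomorphism $\widehat K\cong\widehat K'$ that matches $\widehat U$ and $\widehat U'$ up to trivial summands. Lemma~\ref{lem:splitting} yields~(ii). The assertions about identity components and component groups follow from
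\[
 K_x^0\cong\SO(2)^a\times\SO(3)^b\times\widehat K^0,\qquad\pi_0(K_x)\cong\pi_0(\widehat K).
\]
Under the hypothesis preceding~(iii), we have $a=b=0$, and hence $a'=b'=0$. The two pairs are then $(K_x,U_x)$ and $(K_{x'},U_{x'})$, which proves~(iii).

Finally, homeomorphic germs have equal dimensions. By~(ii), the smooth factors in~\eqref{eq:intro-chart} then have equal total dimensions, so the germs are biholomorphic. If $g=g'$, the symplectic vector spaces $V_x^{K_x}$ and $V_{x'}^{K_{x'}}$ have equal dimensions as well, so the germs are Poisson isomorphic.
\end{proof}

\begin{rem}\label{rem:exception}
Take $g=2$ and $G=\PGL_2\times\PGL_2$. The subgroups $\mathrm O(2)$, $1$, $\SO(2)$ and $\Z/2$ of $\SO(3)$ are the centralizers of $\Z/2$, $\SO(3)$, $\SO(2)$ and $\mathrm O(2)$, respectively. Flat unitary bundles therefore provide points with $K_x=\mathrm O(2)\times1$ and $K_{x'}=\SO(2)\times\Z/2$. Lemma~\ref{lem:splitting} gives $R_x\cong\sA\times\C^4/\{\pm1\}\cong R_{x'}$. The germs are biholomorphic, although the groups are not isomorphic.
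\end{rem}

\section{Whitney stratification}\label{sec:whitney}
We now deduce the global statements. Once the strata have been located in the product charts, the passage from the linear models to the Whitney conditions follows~\cite[Section~4]{Cao26b}.

\begin{proof}[Proof of Theorem~\ref{thm:strata}]
Put $\kappa(x)=(\dim K_x,|\pi_0K_x|)$. By Proposition~\ref{prop:chart}, the orbit-type locus of $x$ is contained in $\mathscr E(x)$. By Theorem~\ref{thm:rigidity}, $\mathscr E(x)$ is contained in the level set of $\kappa$ through $x$. By Lemma~\ref{lem:semicontinuity}, this level set agrees near $x$ with the orbit-type locus. So the three sets coincide near $x$.

Consequently, on every subset of $\cM$, the partitions by orbit type and by topological type of the germ of $\cM$ have the same connected components. This proves the first assertions of~(ii) and~(iii). The topological type is constant along a connected stratum of any Whitney stratification, by the Thom--Mather isotopy theorem~\cite{Mat12}. Such a stratum thus lies in one member of $\cP$, which completes~(iii).

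Choose a chart $\mathbb B\times R_\varepsilon$ as in~\eqref{eq:intro-chart}. Here $\mathbb B$ is a product of balls in $\cT$ and $V_x^{K_x}$, and $R_\varepsilon\subset R_x$ is a standard neighborhood of the vertex. The connected orbit-type pieces $\mathscr R$ of $R_x$ form a complex Whitney stratification~\cite[Theorem~1.4(i)]{May22}, and $\{0\}$ is one of them. They are cones. Hence there are finitely many, each has $0$ in its closure, and each $\mathscr R\cap R_\varepsilon$ is connected.

The topological type in the chart does not depend on the coordinate in $\mathbb B$. By the preceding paragraphs and the last assertion of Proposition~\ref{prop:chart}, the connected components of the restricted strata are therefore the sets
\[
 \mathbb B\times(\mathscr R\cap R_\varepsilon).
\]
The stratum $\mathscr S$ through $x$ meets the chart in $\mathbb B\times\{0\}$. This gives local finiteness, and it shows that $\mathscr S$ is a locally closed complex submanifold on which $p$ is a submersion.

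If another stratum $\mathscr S'$ has $x$ in its closure, then its closure contains $\mathbb B\times\{0\}$. Thus $\mathscr S\cap\overline{\mathscr S'}$ is open and closed in $\mathscr S$, which is the frontier condition. A sequence in $\mathscr S'$ tending to $x$ has a subsequence in one of the displayed sets. The Whitney conditions are preserved by taking the product with $\mathbb B$, so they hold at $x$. This proves~(i).

Finally, let $\Psi^s$ be the flow of a compactly supported real vector field on $\mathbb B$. Let $\eta$ be a compactly supported continuous function on $R_\varepsilon$ with $\eta(0)=1$. The maps $(t,y)\mapsto(\Psi^{s\eta(y)}(t),y)$ extend by the identity to an isotopy of $\cM$. Such isotopies move $x$ to any point of $\mathbb B\times\{0\}$. Since $\mathscr S$ is connected, it lies in a single orbit. Conversely, the track of $x$ under any isotopy is a connected subset of $\mathscr E(x)$, so it stays in $\mathscr S$. This completes~(ii).
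\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slr}]
Suppose that the germs are homeomorphic. We have $K_x=\bigl(\prod_\alpha\mathrm U(m_\alpha)\bigr)/\mathrm U(1)$. For $r=2$, the three types give $\dim K_x=0,1,3$, and Theorem~\ref{thm:rigidity} separates them.

For $r\geq3$, Theorem~\ref{thm:rigidity}(iii) gives an isomorphism $K_x\cong K_{x'}$ that matches $U_x$ and $U_{x'}$ up to trivial summands. List the stable factors of $x$ with repetitions, and let their ranks be $\delta_1,\ldots,\delta_n$. The nonzero weights of $U_x\otimes\C$ are the vectors $e_i-e_j$ of a root system of type $A_{n-1}$, with multiplicities $(g-1)\delta_i\delta_j$. Such a weight is a root of $K_x$ exactly when the $i$th and $j$th factors are isomorphic. An automorphism of $A_{n-1}$ is a permutation up to sign. After renumbering, $x$ and $x'$ therefore have the same $n$, the same products $\delta_i\delta_j$ for $i\neq j$, and the same pattern of isomorphic factors. For $n\geq3$ the products determine the $\delta_i$. For $n\leq2$ they do so, up to order, together with $\sum_i\delta_i=r$. Hence the types agree.

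Now fix a type $\{(d_\alpha,m_\alpha)\}$, and let $m=\gcd(m_\alpha)$. Let $\pi$ be the fundamental group of the surface. The relative nonabelian Hodge correspondence~\cite[Theorem~7.18]{Sim94} identifies $\cM$ homeomorphically with the product of $\cT$ and the $\SL_r(\C)$-character variety of $\pi$, and it preserves types. For a character $\epsilon$ of $\pi$ with $\epsilon^m=1$, consider the tuples of classes of irreducible representations $\varrho_\alpha$ of dimensions $d_\alpha$ such that
\[
 \prod_\alpha(\det\varrho_\alpha)^{m_\alpha/m}=\epsilon.
\]
The tuple of determinants ranges over a coset of a torus, since the exponents are coprime. The determinant map is locally trivial. Its fibers are products of the loci of irreducible representations in $\SL_{d_\alpha}(\C)$-character varieties, which are connected~\cite{RBC96}. So the tuples form a connected complex manifold, and it remains connected when we require the $\varrho_\alpha$ to be pairwise distinct.

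The sums $\bigoplus_\alpha\varrho_\alpha^{\oplus m_\alpha}$, over all points of $\cT$, thus form a connected set of constant orbit type, which lies in one stratum. As $\epsilon$ varies, these sets cover the locus of the given type. Tensoring with a character $\chi$ such that $\chi^r=1$ is a homeomorphism of $\cM$ and multiplies $\epsilon$ by $\chi^{r/m}$. These homeomorphisms act transitively on the possible $\epsilon$. By Theorem~\ref{thm:strata}(ii), any two points of the given type are related by a homeomorphism of $\cM$. The remaining implication is clear.
\end{proof}

\begin{rem}\label{rem:fixed}
Theorem~\ref{thm:rigidity} is insensitive to Euclidean factors, so it applies to the germs of the fibers $p^{-1}(b)$. The two proofs above remain valid when the factor $\cT$ is omitted. Thus the orbit-type stratification of the moduli space of $G$-Higgs bundles on a fixed curve of genus at least two is also determined by its topology.
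\end{rem}

\end{document}
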